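\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hy}{\mathbb{H}^{n+1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dH}{d_{\mathbb{H}}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\left[#1\right]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}

\begin{document}

\title[Local optimality of the Glaser--Grosse--Martin potentials]{Local optimality of the Glaser--Grosse--Martin potentials in the Cwikel--Lieb--Rozenblum inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

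\begin{abstract}
Glaser, Grosse and Martin conjectured in 1978 that the optimal constant in the Cwikel--Lieb--Rozenblum inequality in $\R^n$ is given by one of the potentials $V_L$, $L\ge0$, that correspond to the round sphere. We prove the local form of this conjecture in every dimension $n\ge5$: the conjectured inequality holds in an $L^{n/2}$-neighbourhood of each $V_L$, and near every finite sum of widely separated copies of these potentials. No symmetry or regularity is assumed. More precisely, each $V_L$ is a strict local minimiser of $\int V^{n/2}$ for its number of bound states, up to translations and dilations, and distinct copies repel each other. The restriction on the dimension is sharp: for $L\ge1$ our estimate fails when $n=3$ or $4$. The proof rests on an exact recurrence relation for the second variation, whose source term is a multiple of $n-4$. We do not prove the global conjecture.
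\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{The Glaser--Grosse--Martin conjecture}

Let $n\ge3$. Throughout this paper we let
\[
p=\frac n2,\qquad p'=\frac{n}{n-2},\qquad \nu=p-1=\frac{n-2}{2}.
\]
If $V\in L^p(\R^n)$ is nonnegative we define
\[
\mu_k(V)=\max_{\substack{E\subset \dot H^1(\R^n)\\ \dim E=k}}\ \min_{u\in E\setminus\{0\}}\frac{\int_{\R^n}Vu^2\,dx}{\int_{\R^n}|\nabla u|^2\,dx},
\qquad \cN(V)=\#\{k\ge1:\mu_k(V)\ge1\}.
\]
By the Birman--Schwinger principle, $\cN(V)$ counts the negative eigenvalues of $-\Delta-V$ together with its zero-energy states in $\dot H^1(\R^n)$. The Cwikel--Lieb--Rozenblum (CLR) inequality \cite{Cw,Li,Ro} states that
\begin{equation}\label{CLR}
\cN(V)\le C_n\int_{\R^n}V^p\,dx .
\end{equation}
Replacing $V$ by $(1+\ve)V$ shows that the optimal constant is the same whether or not zero-energy states are counted.

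Inequality \eqref{CLR} is conformally invariant, and the natural candidates for equality come from the round sphere. We view $\Hy=\R^n\times(0,\infty)$ as hyperbolic space, with distance $\dH$, and for $z=(x_z,r_z)\in\Hy$ we let
\[
\omega_z(x)=\Big(\frac{2r_z}{r_z^2+|x-x_z|^2}\Big)^2 .
\]
The metric $\omega_z\,dx^2$ is that of the unit sphere $(\Sn,g_0)$. The eigenvalues of the conformal Laplacian of $\Sn$ are $\la_l=(l+\nu)(l+\nu+1)$, $l\ge0$. Hence, for $L\ge0$, the potential $V_L=\la_L\omega_{(0,1)}$ and all its copies $\la_L\omega_z$ satisfy
\[
\cN(V_L)=N_L:=\frac{(2L+n)\,(L+n-1)!}{n!\,L!},\qquad \int_{\R^n}V_L^p\,dx=E_L:=\la_L^p\,|\Sn| .
\]
Glaser, Grosse and Martin \cite{GGM} conjectured that the optimal constant in \eqref{CLR} is
\[
C_n^{\rm GGM}=\sup_{L\ge0}\frac{N_L}{E_L}.
\]
The value $L=0$ corresponds to the sharp Sobolev inequality. When $n=6$ the values $L=0$ and $L=1$ give the same quotient. When $n\ge7$ the value $L=1$ is better than $L=0$, which is how \cite{GGM} disproved the conjecture of Lieb and Thirring for \eqref{CLR}.

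\subsection{Previous results}

The conjecture was proved in \cite{GGM} for radial potentials in dimension four. For general potentials, the upper bounds of \cite{Li,HKRV} exceed $C_n^{\rm GGM}$. The recent determinations of sharp Lieb--Thirring constants, such as \cite{RS,Lift}, concern moments of positive order $\gamma$ of the eigenvalues, whereas \eqref{CLR} is the case $\gamma=0$.

The closest works to ours are those of Frank, Gontier and Lewin \cite{FGL2} and of Ammann and Humbert \cite{AH}, which study the minimisation of $\int V^p$ for a prescribed number of bound states, or equivalently of a fixed eigenvalue of the conformal Laplacian in a conformal class; see also \cite{Weyl}. Minimising sequences may split into widely separated pieces \cite{FGL2}, and this does happen for two bound states \cite{GGM,AH}.

There are therefore two ways in which the conjecture could fail near its own candidates. First, $V_L$ could be a saddle point. For $L=0$ this is excluded by the Sobolev inequality, whose stability is due to Bianchi and Egnell \cite{BE}. For $L\ge1$ the relevant eigenvalue is multiple and lies above other eigenvalues, and to our knowledge no result was available. Second, distant copies of $V_L$ could attract each other. This is what happens for moments of order $\gamma>\max(0,2-\frac n2)$, where it disproves the optimality of the one-bound-state constant \cite{FGL1}. We show that neither occurs when $n\ge5$.

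\subsection{Statement of our main results}

Our main result is the following.

\begin{theo}\label{main}
Let $n\ge5$, $k\ge1$ and $L_1,\dots,L_k\ge0$. There exist $\delta,c>0$ with the following property. Let $z_1,\dots,z_k\in\Hy$ and let $V\in L^p(\R^n)$, $V\ge0$, satisfy
\begin{equation}\label{near}
\dH(z_i,z_j)\ge\frac1\delta\ \text{ for } i\ne j,\qquad \Big\|V-\sum_{i=1}^k\la_{L_i}\omega_{z_i}\Big\|_{L^p}\le\delta .
\end{equation}
Then $\cN(V)\le\sum_iN_{L_i}$. If equality holds, there exist $z_1',\dots,z_k'\in\Hy$ such that
\begin{equation}\label{mainineq}
\int_{\R^n}V^p\,dx\ \ge\ \sum_{i=1}^kE_{L_i}+c\sum_{i\ne j}e^{-\nu\dH(z_i,z_j)}+c\,\Big\|V-\sum_{i=1}^k\la_{L_i}\omega_{z_i'}\Big\|_{L^p}^p .
\end{equation}
\end{theo}

Condition \eqref{near} allows bubbles with different centres, towers of bubbles at the same centre, and any combination of these. The indices $L_i$ may be different and need not be optimal. The assumption on the dimension cannot be removed:

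\begin{theo}\label{low}
Let $n\in\{3,4\}$ and $L\ge1$. There are smooth radial potentials $V^\ve>0$, converging to $V_L$ in $L^p(\R^n)$ as $\ve\to0^+$, with $\cN(V^\ve)\ge N_L$ and such that, for some $c,C>0$:
\begin{enumerate}
\item if $n=3$, then $\int (V^\ve)^p\,dx\le E_L-c\ve^2$;
\item if $n=4$, then $\int (V^\ve)^2\,dx\le E_L+C\ve^3$ and $\inf_z\|V^\ve-\la_L\omega_z\|_{L^2}\ge c\ve$.
\end{enumerate}
In particular, \eqref{mainineq} with $k=1$ fails in both dimensions.
\end{theo}

\subsection{Consequences of Theorem \ref{main}}

The first consequence is the local form of the conjecture.

\begin{corol}\label{corGGM}
Let $n\ge5$, $k\ge1$ and $L_1,\dots,L_k\ge0$. There exists $\delta>0$ such that every $V\ge0$ satisfying \eqref{near} obeys
\[
\cN(V)\le C_n^{\rm GGM}\int_{\R^n}V^p\,dx .
\]
Equality holds only if $k=1$ and $V=\la_{L_1}\omega_z$ for some $z$, with $N_{L_1}/E_{L_1}=C_n^{\rm GGM}$.
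\end{corol}

The second is geometric. For a metric $g$ on $\Sn$, let $\Lambda_1(g)\le\Lambda_2(g)\le\cdots$ be the eigenvalues of its conformal Laplacian, counted with multiplicity.

\begin{corol}\label{corgeom}
Let $n\ge5$ and $L\ge0$. There exists $\delta>0$ such that every smooth metric $g=\beta g_0$ with $\|\beta-1\|_{L^{n/2}}\le\delta$ satisfies
\[
\Lambda_{N_L}(g)\Vol(\Sn,g)^{\frac2n}\ge\la_L|\Sn|^{\frac2n},
\]
with equality if and only if $g$ has constant curvature.
\end{corol}

These results are local. Our constant $\delta$ is not explicit, and it depends on $n$, $k$ and the $L_i$. We do not exclude a better potential far from all the configurations \eqref{near}, so the global conjecture is not settled here.

\subsection{Strategy of proof and outline of the paper}

Section \ref{sec:tech} transfers the problem to the sphere and collects estimates on pairs of bubbles, in the spirit of \cite{Ba}.

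In Section \ref{sec:second} we expand the mean of the eigenvalues that bifurcate from the $L$-th eigenspace. Expansions of spectral sums in spherical harmonics were used for heat traces on $\mathbb S^2$ by Morpurgo \cite{Mo}. The second variation is diagonal, with coefficients $S_j$, and stability amounts to $S_j<\nu/2$. Each $S_j$ is a sum of terms of both signs, and its value can be arbitrarily close to $\nu/2$ when $L$ is large. The main new ingredient is a two-term recurrence for $S_j$, Proposition \ref{rec}, which determines the sign of $\nu/2-S_j$. We derive it from the differential equation satisfied by a product of two Gegenbauer polynomials, a device that goes back to Hylleraas \cite{Hy}.

Section \ref{sec:one} turns this into an inequality for one bubble in the critical norm. There we separate the small and large values of the perturbation, as in \cite{FZ}. This section also contains the proof of Theorem \ref{low}.

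Theorem \ref{main} is proved in Section \ref{sec:multi}. We cut $V$ into $k$ pieces with disjoint supports. Tunnelling between the pieces splits the threshold eigenvalues at first order. Keeping all of them above the threshold then has a cost, which dominates every attractive term.

\section{Technical results}\label{sec:tech}

\subsection{Notation and transfer to the sphere}

We write $\langle u,v\rangle=\int\nabla u\cdot\nabla v\,dx$ for the scalar product of $\dot H^1=\dot H^1(\R^n)$. For $V\ge0$ in $L^p$ we let
\[
J_V:\dot H^1\to L^2(\R^n),\quad J_Vu=V^{1/2}u,\qquad T_V=J_V^*J_V .
\]
Then $T_V$ is compact, $\langle T_Vu,v\rangle=\int Vuv\,dx$, and the $\mu_k(V)$ are its eigenvalues. The nonzero ones are also those of $J_VJ_V^*$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{cont}
\|T_V-T_W\|\le C\|V-W\|_{L^p},\qquad \|J_V-J_W\|\le C\|V-W\|_{L^p}^{1/2}.
\end{equation}

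On $\Sn$ we use the uniform probability measure $d\xi$, and $\|\cdot\|_q$ is the corresponding $L^q$ norm. Let $P$ be the conformal Laplacian of $\Sn$. Let $\cH_l$ be the space of spherical harmonics of degree $l$, of dimension $m_l$, on which $P=\la_l$. Thus $N_L=m_0+\dots+m_L$, and we set $N_{-1}=0$. We denote by $C_l$ the Gegenbauer polynomial of degree $l$ and index $\frac{n-1}2$, normalised by $C_l(1)=1$. The orthogonal projection $\Pi_l$ onto $\cH_l$ has kernel $m_lC_l(\xi\cdot\xi')$.

For $z\in\Hy$, let $\pi_z(x)\in\Sn$ be the inverse stereographic projection of $(x-x_z)/r_z$, and let $U_z=\omega_z^{\nu/2}$. If $u=U_z\,(v\circ\pi_z)$ and $V=\omega_z\,(V^{(z)}\circ\pi_z)$, then
\begin{equation}\label{transfer}
\frac{\|u\|^2}{|\Sn|}=\int_{\Sn}vPv\,d\xi,\qquad
\frac{\int Vu^2dx}{|\Sn|}=\int_{\Sn}V^{(z)}v^2\,d\xi,\qquad
\frac{\int V^pdx}{|\Sn|}=\|V^{(z)}\|_p^p .
\end{equation}
We call this passing to the chart of $z$, and we identify functions on $\R^n$ and on $\Sn$ through $\pi_z$. We let $\cY_{z,l}=\{U_z\,(Y\circ\pi_z):Y\in\cH_l\}$. These spaces give an orthogonal decomposition of $\dot H^1$, and
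\begin{equation}\label{harm}
-\Delta y=\la_l\omega_zy,\qquad |y|\le C(l)\|y\|\,U_z\qquad\text{for } y\in\cY_{z,l}.
\end{equation}
M\"obius transformations act isometrically on $\Hy$ and unitarily on $\dot H^1$, and they permute the $\omega_z$ and the $\cY_{z,l}$ accordingly.

\subsection{Pairs of bubbles}

Let $z,z'\in\Hy$ and $t=\dH(z,z')$. After a M\"obius transformation, $z=(0,1)$ and $z'=(0,e^{-t})$. A direct computation then gives, in the chart of $z$,
\begin{equation}\label{ratio}
\frac{\omega_{z'}}{\omega_z}=(\cosh t-\sinh t\ \xi\cdot\zeta)^{-2}=\Big(e^{-t}+\frac{\sinh t}{2}|\xi-\zeta|^2\Big)^{-2}
\end{equation}
for some $\zeta\in\Sn$. We let $\rho=U_{z'}/U_z$ and $\Gamma(\xi)=|\xi-\zeta|^{2-n}$. The function $\Gamma$ is integrable, and it is a positive multiple of the Green's function of $P$ with pole $\zeta$.

\begin{lemma}\label{pair}
Let $\eta=e^{-\nu t}$. The following hold as $t\to\infty$.
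\begin{enumerate}
\item $\rho\le C\eta\Gamma$, $\ \|\min(\rho,2)\|_2^2=o(\eta)$ and $\|\min(\rho,2)\|_{2p'}^2\le C\eta$.
\item For fixed $l,l'$, the norm of the bilinear form $\langle\cdot,\cdot\rangle$ on $\cY_{z,l}\times\cY_{z',l'}$ lies between $c\eta$ and $C\eta$, for some $c,C>0$.
\item $\|J_{\omega_z}J_{\omega_{z'}}^*\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound $\rho\le C\eta\Gamma$ follows from \eqref{ratio}. Hence $\min(\rho,2)^2\le C\eta\Gamma\min(\eta\Gamma,1)$, whose integral is $o(\eta)$ by dominated convergence. Since $\Gamma^{2p'}=|\xi-\zeta|^{-2n}$, splitting the integral at $|\xi-\zeta|=\eta^{1/(n-2)}$ gives $\int\min(\eta\Gamma,1)^{2p'}d\xi\le C\eta^{p'}$. This proves (1).

By \eqref{harm} we have $\langle y,y'\rangle=\la_l\int\omega_zyy'dx$. For unit vectors this is at most $C\int\rho\,d\xi\le C\eta$ in absolute value. For the lower bound we take $z=(0,1)$, $z'=(0,e^{-t})$, so that $\zeta=\pi_z(0)$, and we choose
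\[
y=U_zC_l(\pi_z\cdot\zeta),\qquad y'=U_{z'}C_{l'}(-\pi_{z'}\cdot\zeta).
\]
Their norms do not depend on $t$. For $x\neq0$ we have $\pi_{z'}(x)\to-\zeta$ and $\rho/\eta\to4^\nu\Gamma$. By dominated convergence,
\[
\eta^{-1}\langle y,y'\rangle\to4^\nu|\Sn|\,\la_l\int_{\Sn}C_l(\xi\cdot\zeta)\Gamma(\xi)\,d\xi .
\]
The limit is positive since $\Gamma$ is a positive multiple of the Green's function. This proves (2).

On the orthogonal complement of $\bigoplus_{l\le l_0}\cY_{z,l}$ the operator $J_{\omega_z}$ has norm $\la_{l_0+1}^{-1/2}$, and similarly for $z'$. With (2) we get $\limsup\|J_{\omega_z}J_{\omega_{z'}}^*\|\le C\la_{l_0+1}^{-1/2}$ for every $l_0$, which proves (3).
\end{proof}

\subsection{Choice of the centre}

\begin{lemma}\label{modul}
Let $\la>0$. If $\|V-\la\omega_z\|_{L^p}$ is small enough, there exists $z'\in\Hy$ such that $\dH(z,z')\le C\|V-\la\omega_z\|_{L^p}$ and $\Pi_1V^{(z')}=0$.
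\end{lemma}

\begin{proof}
By invariance we may assume that $z=(0,1)$. We look for a zero of
\[
\Phi(V,z')=\int_{\R^n}V\omega_{z'}^{p-1}\pi_{z'}\,dx=|\Sn|\int_{\Sn}V^{(z')}\xi\,d\xi\in\R^{n+1}.
\]
This map is linear in $V$, and $z'\mapsto\omega_{z'}^{p-1}\pi_{z'}$ is smooth with values in $L^{p'}$. By \eqref{ratio}, $\omega_z^{(z')}=1+2t\,\xi\cdot\zeta+O(t^2)$ with $t=\dH(z,z')$. Therefore $|\Phi(\la\omega_z,z')|=ct+O(t^2)$ with $c>0$. The differential of $\Phi(\la\omega_z,\cdot)$ at its zero $z$ is thus invertible, and the implicit function theorem applies.
\end{proof}

\section{The second variation}\label{sec:second}

In this section and the next we fix $L\ge0$ and write $\la=\la_L$, $m=m_L$, $\Pi=\Pi_L$ and $\Pi^\perp=1-\Pi$. We work on $H^1(\Sn)$ with the scalar product $\int vPw\,d\xi$. For $f\in L^p(\Sn)$ we let $\mathcal T_f=\la P^{-1}f$, so that $\|\mathcal T_f\|\le C\|f\|_p$. By \eqref{transfer}, if $V^{(z)}=\la(1+f)$ then $T_V$ is unitarily equivalent to $\mathcal T_1+\mathcal T_f$.

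\subsection{Perturbation of the threshold eigenvalue}

The operator $\mathcal T_1$ equals $\la/\la_l$ on $\cH_l$. When $\|f\|_p$ is small, the eigenvalues of $\mathcal T_1+\mathcal T_f$ with indices $N_{L-1}+1,\dots,N_L$ can therefore be written as
\[
1+a_1,\dots,1+a_m,\qquad |a_\alpha|\le C\|f\|_p .
\]
The $N_{L-1}$ preceding eigenvalues are larger than $1+\gamma$ and all the others are smaller than $1-\gamma$, for some $\gamma=\gamma(n,L)>0$. We choose orthonormal eigenvectors $u_\alpha$ associated to the $1+a_\alpha$, and we write $u_\alpha=y_\alpha+w_\alpha$ with $y_\alpha=\Pi u_\alpha$. We also let
\[
X_f=\Pi\mathcal T_f\Pi,\qquad Z_f=\Pi^\perp\mathcal T_f\Pi,\qquad \cM_f=X_f+Z_f^*(1-\mathcal T_1)^{-1}Z_f,
\]
where the inverse is taken on $\cH_L^\perp$.

For a function $g$ on $[-1,1]$ we write $\av{g}=\int_{\Sn}g(\xi\cdot\zeta)\,d\xi$, and we define
\begin{equation}\label{defS}
w_{j,l}=m_l\av{C_jC_LC_l},\qquad S_j=\sum_{l\ne L}\frac{\la}{\la_l-\la}\,w_{j,l}.
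\end{equation}
By degree and parity, $w_{j,l}=0$ unless $|j-L|\le l\le j+L$ and $j+L+l$ is even. For every polynomial $g$ we have
\begin{equation}\label{repro}
\sum_{l\ge0}m_l\av{gC_l}=g(1),
\end{equation}
so that $\sum_lw_{j,l}=1$. If $(Y_\alpha)$ is an $L^2$-orthonormal basis of $\cH_L$, the Funk--Hecke formula gives, for $f\in L^2(\Sn)$,
\begin{equation}\label{FH}
\sum_{\alpha=1}^m\|\Pi_l(fY_\alpha)\|_2^2=mm_l\iint f(\xi)f(\xi')\,(C_LC_l)(\xi\cdot\xi')\,d\xi\,d\xi'=m\sum_jw_{j,l}\|\Pi_jf\|_2^2 .
\end{equation}
In particular $w_{j,l}\ge0$. It follows that
\begin{equation}\label{tail}
0<S_j\le\frac{\la}{\la_{j-L}-\la}\qquad\text{for } j\ge2L+1 ,
\end{equation}
and hence $S_j\to0$ as $j\to\infty$.

\begin{lemma}\label{pert}
Let $n\ge3$ and $f\in L^p\cap L^2(\Sn)$, with $\|f\|_p$ small enough. Then:
\begin{enumerate}
\item $\|w_\alpha\|\le C\min(\|f\|_2,\|f\|_p)$;
\item $\cM_f$ is conjugate to $\operatorname{diag}(a_\alpha)+O(\|f\|_p\|f\|_2^2)$ by a linear map which is bounded and has bounded inverse, uniformly in $f$;
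\item $\displaystyle\tr\cM_f=m\int f\,d\xi+m\sum_jS_j\|\Pi_jf\|_2^2\ $ and $\ \displaystyle\tr X_f^2=m\sum_jw_{j,L}\|\Pi_jf\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Elements of $\cH_L$ are bounded, so $\|Z_f\|\le C\min(\|f\|_2,\|f\|_p)$. The eigenvalue equation splits as
\[
(1+a_\alpha-\mathcal T_1-\Pi^\perp\mathcal T_f\Pi^\perp)w_\alpha=Z_fy_\alpha,\qquad a_\alpha y_\alpha=X_fy_\alpha+Z_f^*w_\alpha .
\]
The operator on the left of the first equation is invertible on $\cH_L^\perp$, with inverse $(1-\mathcal T_1)^{-1}+O(\|f\|_p)$. This gives (1), and also $\cM_fy_\alpha=a_\alpha y_\alpha+O(\|f\|_p\|f\|_2^2)$. By (1) the Gram matrix of the $y_\alpha$ is $I+O(\|f\|_p^2)$, which proves (2).

The vectors $Y_\alpha/\sqrt\la$ are orthonormal in $H^1(\Sn)$, and $\sum_\alpha Y_\alpha^2=m$. Hence $\tr X_f=m\int f\,d\xi$. Moreover,
\[
\big\|\Pi_l\mathcal T_f(Y_\alpha/\sqrt\la)\big\|^2=\frac{\la}{\la_l}\,\|\Pi_l(fY_\alpha)\|_2^2 ,
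\]
and $(1-\mathcal T_1)^{-1}=\la_l/(\la_l-\la)$ on $\cH_l$ for $l\neq L$. Both formulae in (3) now follow from \eqref{FH}.
\end{proof}

\subsection{The recurrence relation}

We let $M=2L+n-1$, so that $4\la=M^2-1$. For $j\ge0$ we define
\begin{align*}
A_j&=(j+1)(j+n-1)\big(M^2-(j+1)^2\big),\\
B_j&=j(j+n-2)\big(M^2-(j+n-2)^2\big),\\
F_j&=(2j+n-1)(M^2-1).
\end{align*}
Expanding these expressions gives
\begin{equation}\label{miracle}
A_j-B_j-F_j=(n-4)\,j\,(j+n-1)(2j+n-1).
\end{equation}
Since $B_0=0$, terms of index $-1$ play no role below.

\begin{prop}\label{rec}
Let $n\ge3$ and $s_j=2S_j/\nu$. If $j$ is even, or if $j\ge2L+2$, then
\begin{equation}\label{recs}
A_js_{j+1}-B_js_{j-1}=F_j .
\end{equation}
For $j=2L+1$ we have $B_j=0$ and $A_js_{j+1}\le F_j$. Finally, $w_{j,L}>0$ for $j\in\{0,2,\dots,2L\}$.
\end{prop}

\begin{proof}
We view $C_l$ as a function of $\theta=\arccos(\xi\cdot\zeta)$. With $\kappa_l=l(l+n-1)$ it satisfies $C_l''+(n-1)\cot\theta\,C_l'+\kappa_lC_l=0$. Let $D=\sin\theta\,\partial_\theta$. We shall use the integration by parts formula $\av{gD\varphi}=-\av{\varphi(Dg+n\cos\theta\,g)}$ and the classical relations
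\begin{equation}\label{gegen}
\begin{aligned}
(2j+n-1)\cos\theta\,C_j&=(j+n-1)C_{j+1}+jC_{j-1},\\
(2j+n-1)DC_j&=j(j+n-1)(C_{j+1}-C_{j-1}).
\end{aligned}
\end{equation}

Fix $l\ge0$ and let
\[
h=\kappa_l-\kappa_L=\la_l-\la,\qquad q=C_LC_l,\qquad b=C_L'C_l' .
\]
The equations of $C_L$ and $C_l$ give
\begin{gather}
q''+(n-1)\cot\theta\,q'=-(2\kappa_L+h)q+2b,\label{ode1}\\
Db+2(n-1)\cos\theta\,b+\kappa_LDq+h\,C_lDC_L=0 .\label{ode2}
\end{gather}
Let $q_i=\av{qC_i}$ and $b_i=\av{bC_i}$. By \eqref{ode1} we have $2b_i=(2\kappa_L+h-\kappa_i)q_i$. Integrating by parts and using \eqref{gegen}, we get
\begin{gather}
(2j+n-1)\av{C_j\big(Db+2(n-1)\cos\theta\,b\big)}=(j+n-1)(n-2-j)b_{j+1}+j(j+2n-3)b_{j-1},\notag\\
(2j+n-1)\av{C_jDq}=-(j+n-1)(j+n)q_{j+1}+j(j-1)q_{j-1}.\label{Dq}
\end{gather}
We now integrate \eqref{ode2} against $2(2j+n-1)C_j$ and eliminate $b_{j\pm1}$. Since $4\kappa_L=M^2-(n-1)^2$, the result is
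\begin{equation}\label{basic}
A_jq_{j+1}-B_jq_{j-1}=h\,G_{j,l},
\end{equation}
where
\[
G_{j,l}=(j+n-1)(n-2-j)q_{j+1}+j(j+2n-3)q_{j-1}+2(2j+n-1)\av{C_lC_jDC_L}.
\]

For $l=L$, \eqref{basic} reads $A_jw_{j+1,L}=B_jw_{j-1,L}$. We have $w_{0,L}=1$, and $A_j,B_j>0$ for $1\le j\le2L$. This proves the last assertion.

For $l\ne L$ we multiply \eqref{basic} by $\la m_l/h$ and sum over $l$. Only finitely many terms are nonzero, and we obtain
\[
A_jS_{j+1}-B_jS_{j-1}=\la\sum_{l\ge0}m_lG_{j,l}-\la m\,G_{j,L}.
\]
The function $DC_L$ is a polynomial in $\cos\theta$ that vanishes at $\theta=0$. Hence, by \eqref{repro},
\[
\sum_{l\ge0}m_lG_{j,l}=(j+n-1)(n-2-j)+j(j+2n-3)=(n-2)(2j+n-1).
\]
Since $s_j=4S_j/(n-2)$ and $4\la=M^2-1$, we have shown that
\[
A_js_{j+1}-B_js_{j-1}=F_j-\frac{4\la m}{n-2}\,G_{j,L}.
\]
When $l=L$ we have $2C_lDC_L=Dq$, so \eqref{Dq} gives
\[
G_{j,L}=\frac2m\Big(j(j+n-2)\,w_{j-1,L}-(j+1)(j+n-1)\,w_{j+1,L}\Big).
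\]
This vanishes if $j$ is even or $j\ge2L+2$, and it is nonnegative if $j=2L+1$. The proposition follows.
\end{proof}

\subsection{The sign of the second variation}

We let $t_j=1-s_j$. By \eqref{miracle}, relation \eqref{recs} is equivalent to
\begin{equation}\label{rect}
A_jt_{j+1}-B_jt_{j-1}=(n-4)\,j\,(j+n-1)(2j+n-1).
\end{equation}
Taking $j=0$ gives $t_1=0$, as expected from conformal invariance. Taking $j=2$ gives, for $L\ge1$,
\begin{equation}\label{t3}
t_3=\frac{2(n-4)(n+3)}{3(M^2-9)} .
\end{equation}

\begin{prop}\label{sign}
Let $n\ge5$ and $I=\{j\ge2\}\setminus\{2,4,\dots,2L\}$. Then $\sup_{j\in I}S_j<\nu/2$.
\end{prop}

\begin{proof}
By \eqref{tail} it is enough to prove that $t_i>0$ for every $i\in I$. If $L=0$, then $S_i=\la_0/(\la_i-\la_0)<S_1=\nu/2$ for $i\ge2$. We may thus assume that $L\ge1$, so that $M\ge6$. We distinguish three ranges.

\smallskip
\textbf{Case 1: $i$ is odd and $3\le i\le2L+1$.} For even $j$ with $2\le j\le2L$, the coefficients $A_j$, $B_j$ and the right-hand side of \eqref{rect} are positive. Since $t_1=0$, induction gives $t_i>0$.

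\smallskip
\textbf{Case 2: $2L+2\le i\le M-2$.} Let $j=i-1$, so that $A_j>0$. Either $j=2L+1$ and $B_j=0$, or else $B_j<0$ and $s_{j-1}>0$ by \eqref{tail}. In both cases Proposition \ref{rec} gives
\[
s_i\le\frac{F_j}{A_j}=\frac{(2i+n-3)(M^2-1)}{i(i+n-2)(M^2-i^2)}<\frac{2(M^2-1)}{i(M^2-i^2)} .
\]
The function $i\mapsto i(M^2-i^2)$ is concave on $[3,M-2]$. Since $M\ge5$, it is at least $2(M^2-1)$ at both endpoints. Hence $s_i<1$.

\smallskip
\textbf{Case 3: $i\ge M-1$.} Let $j=i+1$. Then $j\ge2L+2$, $A_j<0$ and $B_j<0$, so \eqref{rect} gives $|B_j|t_i>|A_j|t_{i+2}$. By \eqref{tail} we have $t_i>0$ for all large $i$, and downward induction concludes the proof.
\end{proof}

\section{The case of one bubble and proof of Theorem \ref{low}}\label{sec:one}

\subsection{A local inequality in the critical norm}

The next result makes no assumption on the signs of the $a_\alpha$. This is what will allow us to apply it to each piece of a multi-bubble potential.

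\begin{prop}\label{one}
Let $n\ge5$. There exist $\delta_0,c,C>0$, depending on $n$ and $L$, such that if $f\ge-1$, $\|f\|_p\le\delta_0$ and $\Pi_1f=0$, then
\[
\int_{\Sn}(1+f)^p\,d\xi\ \ge\ 1+\sum_{\alpha=1}^m\Big(\frac pm\,a_\alpha-Ca_\alpha^2\Big)+c\big(\|f\|_2^2+\|f\|_p^p\big).
\]
\end{prop}

\begin{proof}
Since $p>2$ we have $\|f\|_2\le\|f\|_p\le\delta_0$. We write $o(1)$ for quantities that tend to $0$ with $\delta_0$.

\smallskip
\textbf{Step 1: the low even modes.} Lemma \ref{pert}(2) shows that $\|X_f\|\le C\max_\alpha|a_\alpha|+C\|f\|_2^2$. By Lemma \ref{pert}(3) and the last assertion of Proposition \ref{rec},
\[
\sum_{j\in\{0,2,\dots,2L\}}\|\Pi_jf\|_2^2\le C\tr X_f^2\le C\sum_\alpha a_\alpha^2+o(1)\|f\|_2^2 .
\]
Let $Q(f)=\sum_{j\in I}\max(S_j,0)\|\Pi_jf\|_2^2$ and $\phi(t)=(1+t)^p-1-pt$. Taking the trace in Lemma \ref{pert}(2), and using Lemma \ref{pert}(3) and $\Pi_1f=0$, we get
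\[
\int f\,d\xi\ge\frac1m\sum_\alpha a_\alpha-Q(f)-C\sum_\alpha a_\alpha^2-o(1)\|f\|_2^2 .
\]
Since $\int(1+f)^p=1+p\int f+\int\phi(f)$, it remains to prove that
\begin{equation}\label{coerc}
\int\phi(f)\,d\xi-pQ(f)\ge c\big(\|f\|_2^2+\|f\|_p^p\big).
\end{equation}

\smallskip
\textbf{Step 2: proof of \eqref{coerc}.} By Proposition \ref{sign} there is $\sigma\in(0,\frac13)$ such that
\[
Q(g)\le(1-3\sigma)\frac\nu2\|g\|_2^2\qquad\text{for all } g\in L^2(\Sn).
\]
Since $\phi''(0)=p\nu$, we may fix $\tau\in(0,1)$ such that $\phi(t)\ge(1-\sigma)\frac{p\nu}2t^2$ for $|t|\le\tau$. Since $p>2$ and $\phi>0$ away from $0$, we also have $\phi(t)\ge c_1(t^2+|t|^p)$ for all $t\ge-1$.

We write $f=f'+f''$, where $f''=f\mathbf 1_{\{|f|>\tau\}}$. The set $\{|f|>\tau\}$ has measure at most $\delta_0^2/\tau^2$. Therefore, for each fixed $j$,
\[
\|\Pi_jf''\|_2\le\sqrt{m_j}\,\|f''\|_1\le\sqrt{m_j}\,\frac{\delta_0}{\tau}\,\|f''\|_2 .
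\]
As $S_j\to0$, this shows that $Q(f'')=o(1)\|f''\|_2^2$. The quadratic form $Q$ is nonnegative, so
\[
Q(f)\le(1+\sigma)Q(f')+(1+\sigma^{-1})Q(f'')\le(1-2\sigma)\frac\nu2\|f'\|_2^2+o(1)\|f''\|_2^2 .
\]
We conclude that
\[
\int\phi(f)\,d\xi-pQ(f)\ge\frac{\sigma p\nu}{2}\|f'\|_2^2+\big(c_1-o(1)\big)\|f''\|_2^2+c_1\|f''\|_p^p .
\]
Since $\|f'\|_p^p\le\|f'\|_2^2$, this proves \eqref{coerc}.
\end{proof}

\subsection{Dimensions three and four}

\begin{proof}[Proof of Theorem \ref{low}]
We work in the chart of $z_0=(0,1)$ and let $\zeta=\pi_{z_0}(0)$, so that functions of $\xi\cdot\zeta$ correspond to radial functions. Let $\psi=C_3(\xi\cdot\zeta)$. By parity, $X_\psi=0$.

Under the stabiliser $O(n)$ of $\zeta$, the space $\cH_L$ is the sum of $L+1$ inequivalent irreducible representations, namely the spaces of harmonics on $\mathbb S^{n-1}$ of degrees $0,\dots,L$. The symmetric operators on $\cH_L$ that commute with $O(n)$ therefore form a space of dimension $L+1$, and this space contains $\cM_\psi$. The map $g\mapsto X_g$ sends the span of $C_0,C_2,\dots,C_{2L}$ into this space. It is injective by Lemma \ref{pert}(3) and Proposition \ref{rec}, hence it is onto. We may thus choose $g$ in this span with $X_g=-\cM_\psi$. Taking traces gives $\int g\,d\xi=-S_3\|\psi\|_2^2$.

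Let $f=\ve\psi+\ve^2g$. Then $\cM_f=O(\ve^3)$, so $a_\alpha=O(\ve^3)$ by Lemma \ref{pert}(2). For a suitable $C_0$, the potential defined by $(V^\ve)^{(z_0)}=\la(1+C_0\ve^3)(1+f)$ thus has $\cN(V^\ve)\ge N_L$. A Taylor expansion gives
\[
\frac1{E_L}\int_{\R^n}(V^\ve)^p\,dx=1+\frac{p\nu}{2}\,t_3\,\|\psi\|_2^2\,\ve^2+O(\ve^3).
\]
By \eqref{t3}, $t_3<0$ if $n=3$ and $t_3=0$ if $n=4$.

It remains to bound the distance from below when $n=4$. Suppose that $\|V^\ve-\la\omega_z\|_{L^2}\le\ve$. Then $\|\omega_z-\omega_{z_0}\|_{L^2}=O(\ve)$, so $\dH(z,z_0)=O(\ve)$ by \eqref{ratio}. Using \eqref{ratio} again, $\Pi_3\,\omega_z^{(z_0)}=O(\ve^2)$. Hence $\Pi_3(V^\ve-\la\omega_z)^{(z_0)}=\la\ve\psi+O(\ve^2)$, and the lower bound follows.
\end{proof}

\section{Proof of Theorem \ref{main} and of its corollaries}\label{sec:multi}

In this section $n\ge5$, and $k$ and the $L_i$ are fixed. We write $o(1)$ for quantities that tend to $0$ as $\delta\to0$, uniformly over all $V$ and $z_i$ satisfying \eqref{near}.

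\subsection{Decomposition of the potential}

Let $\Omega_i$ be the set where $\omega_{z_i}=\max_j\omega_{z_j}$. These sets form a partition of $\R^n$ up to null sets. We let $V_i=V\mathbf 1_{\Omega_i}$, so that
\begin{equation}\label{additive}
\int_{\R^n}V^p\,dx=\sum_{i=1}^k\int_{\R^n}V_i^p\,dx .
\end{equation}
By \eqref{ratio}, in the chart of $z_i$ the complement of $\Omega_i$ is a union of $k-1$ caps of radius $o(1)$. Thus $\|\omega_{z_i}\mathbf 1_{\Omega_i^c}\|_{L^p}=o(1)$ for every $i$, and \eqref{near} gives $\|V_i-\la_{L_i}\omega_{z_i}\|_{L^p}=o(1)$.

Lemma \ref{modul}, applied to $V_i$, provides $z_i'$ with $\dH(z_i,z_i')=o(1)$ and $\Pi_1V_i^{(z_i')}=0$. From now on the $i$-th chart is that of $z'_i$, and we let
\[
W_i=\la_{L_i}\omega_{z_i'},\qquad U_i=U_{z_i'},\qquad V_i=W_i(1+f_i).
\]
By \eqref{ratio} we have $\omega_{z_i'}=(1+o(1))\omega_{z_i}$ uniformly. Consequently, in the $i$-th chart:
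\begin{equation}\label{props}
\begin{gathered}
\|f_i\|_p=o(1),\qquad \Pi_1f_i=0,\qquad U_j\le2U_i\ \text{ on }\Omega_i,\\
f_i=-1\ \text{ on }\Omega_i^c,\qquad \int_{\Omega_i^c}d\xi=o(1).
\end{gathered}
\end{equation}
We define
\[
\eta_{ij}=e^{-\nu\dH(z_i',z_j')},\qquad \eta=\sum_{i\ne j}\eta_{ij},\qquad \epsilon^2=\eta+\sum_i\|f_i\|_2^2 .
\]
Note that $\eta_{ij}=(1+o(1))e^{-\nu\dH(z_i,z_j)}$.

We write $J_i=J_{V_i}$ and $T_i=T_{V_i}$. Section \ref{sec:second} applies to each $T_i$. It provides eigenvalues $1+a_{i\alpha}$, $1\le\alpha\le m_{L_i}$, with $a_{i\alpha}=o(1)$, and orthonormal eigenvectors in $\dot H^1$ of the form
\[
u_{i\alpha}=y_{i\alpha}+w_{i\alpha},\qquad y_{i\alpha}\in\cY_{z_i',L_i},\qquad \|w_{i\alpha}\|\le C\|f_i\|_2 .
\]
For fixed $i$ the Gram matrix of the $y_{i\alpha}$ is $I+o(1)$. By \eqref{cont} and Lemma \ref{pair}(3), for $i\neq j$,
\begin{equation}\label{decouple}
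\|J_jJ_i^*\|+\|J_jJ_{W_i}^*\|+\|J_{W_j}J_{W_i}^*\|=o(1).
\end{equation}

\subsection{Tunnelling estimates}

\begin{lemma}\label{tunnel}
Let $i\ne j$. For all $\alpha$ and $\beta$ we have
\begin{gather}
\|J_jT_iy_{i\alpha}\|_{L^2}+\|J_jT_iu_{i\alpha}\|_{L^2}=o(1)\,\epsilon,\label{t1}\\
\langle T_ju_{j\beta},T_iu_{i\alpha}\rangle=\langle y_{j\beta},y_{i\alpha}\rangle+o(1)\,\epsilon^2 .\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
We omit the indices $\alpha,\beta$. Since $T_{W_i}y_i=y_i$, we have
\begin{equation}\label{Ty}
T_iy_i=y_i+J_{W_i}^*g_i,\qquad g_i=W_i^{1/2}f_iy_i ,
\end{equation}
and $\|g_i\|_{L^2}\le C\|f_i\|_2$ by \eqref{harm}. Let $\rho=U_i/U_j$. In the $j$-th chart, using \eqref{harm}, \eqref{props}, H\"older's inequality and Lemma \ref{pair}(1), we get
\[
\|J_jy_i\|_{L^2}^2\le C\int_{\Omega_j}(1+|f_j|)\rho^2\,d\xi\le C\|\min(\rho,2)\|_2^2+C\|f_j\|_p\|\min(\rho,2)\|_{2p'}^2=o(1)\,\eta .
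\]
By \eqref{decouple}, the terms $J_jJ_{W_i}^*g_i$ and $J_jT_iw_i=J_jJ_i^*(J_iw_i)$ have norm $o(1)\|f_i\|_2$. This proves \eqref{t1}.

Next, by \eqref{t1},
\[
\langle T_ju_j,T_iu_i\rangle-\langle T_jy_j,T_iy_i\rangle=(J_jw_j,J_jT_iu_i)_{L^2}+(J_iT_jy_j,J_iw_i)_{L^2}=o(1)\,\epsilon^2 .
\]
By \eqref{Ty},
\[
\langle T_jy_j,T_iy_i\rangle=\langle y_j,y_i\rangle+\int W_jf_jy_jy_i\,dx+\int W_if_iy_iy_j\,dx+\langle J_{W_j}^*g_j,J_{W_i}^*g_i\rangle .
\]
The last term is $o(1)\epsilon^2$ by \eqref{decouple}. In the $j$-th chart, \eqref{props} and Lemma \ref{pair}(1) bound the absolute value of the first integral by
\[
C\int_{\Sn}|f_j|\rho\,d\xi\le C\|f_j\|_2\|\min(\rho,2)\|_2+C\eta\int_{\Omega_j^c}\Gamma\,d\xi=o(1)\,\epsilon^2 .
\]
Here we used that $\Gamma$ is integrable and that $\Omega_j^c$ has measure $o(1)$. The second integral is treated in the same way, and \eqref{t2} follows.
\end{proof}

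\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: reduction to a matrix.} The number $\cN(V)$ is the number of nonnegative eigenvalues of $K-1$, where $K=J_VJ_V^*$ acts on $L^2(\R^n)=\bigoplus_iL^2(\Omega_i)$. We write
\[
K=K_0+K_1,\qquad K_0=\bigoplus_iJ_iJ_i^*,\qquad K_1=\sum_{i\ne j}J_jJ_i^* .
\]
By \eqref{decouple}, $\|K_1\|=o(1)$. The functions
\[
\varphi_{i\alpha}=(1+a_{i\alpha})^{-1/2}J_iu_{i\alpha}
\]
are orthonormal eigenvectors of $K_0$ with eigenvalues $1+a_{i\alpha}$. Let $\mathcal F$ be their span and let $\mathsf P$ be the orthogonal projection onto $\mathcal F$.

On $\mathcal F^\perp$ the spectrum of $K_0$ stays at a fixed positive distance from $1$, and exactly $\sum_iN_{L_i-1}$ eigenvalues lie above $1$. For small $\delta$ the compression $\mathsf D$ of $K-1$ to $\mathcal F^\perp$ therefore has a uniformly bounded inverse and $\sum_iN_{L_i-1}$ positive eigenvalues. Let
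\[
\mathsf A=\mathsf P(K-1)\mathsf P,\qquad \mathsf B=(1-\mathsf P)K_1\mathsf P .
\]
The quadratic form of $K-1$ is congruent to that of $\mathsf D\oplus(\mathsf A-\mathsf B^*\mathsf D^{-1}\mathsf B)$. Since $\dim\mathcal F=\sum_im_{L_i}$, we obtain $\cN(V)\le\sum_iN_{L_i}$. Moreover, equality holds if and only if $\mathsf A-\mathsf B^*\mathsf D^{-1}\mathsf B\ge0$ on $\mathcal F$.

We now assume that equality holds. We have $J_jJ_i^*\varphi_{i\alpha}=(1+a_{i\alpha})^{-1/2}J_jT_iu_{i\alpha}$, so \eqref{t1} gives $\|\mathsf B\|=o(1)\epsilon$. Hence
\begin{equation}\label{Apos}
\mathsf A\ge-o(1)\,\epsilon^2 .
\end{equation}

\smallskip
\textbf{Step 2: the cost of the splitting.} In the basis $(\varphi_{i\alpha})$ the diagonal entries of $\mathsf A$ are the $a_{i\alpha}$. For $i\ne j$, its entry of index $(j\beta,i\alpha)$ is
\[
\frac{\langle T_ju_{j\beta},T_iu_{i\alpha}\rangle}{\sqrt{(1+a_{j\beta})(1+a_{i\alpha})}} .
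\]
If $k\ge2$, then \eqref{t2} and Lemma \ref{pair}(2) show that one of these entries has absolute value at least $c\eta-o(1)\epsilon^2$. In a nonnegative matrix, each off-diagonal entry is bounded in absolute value by the mean of the two corresponding diagonal entries. With \eqref{Apos} we obtain
\begin{equation}\label{split}
a_{i\alpha}\ge-o(1)\,\epsilon^2\ \text{ for all } i,\alpha,\qquad \sum_{i,\alpha}\max(a_{i\alpha},0)\ge c\eta-o(1)\,\epsilon^2 .
\end{equation}
This also holds if $k=1$, since then $\eta=0$.

\smallskip
\textbf{Step 3: conclusion.} We have $\int V_i^p\,dx=E_{L_i}\int(1+f_i)^p\,d\xi$, and Proposition \ref{one} applies to $f_i$ by \eqref{props}. Since $a_{i\alpha}=o(1)$, its quadratic terms are absorbed by the linear ones:
\[
E_{L_i}\Big(\frac{p}{m_{L_i}}a_{i\alpha}-Ca_{i\alpha}^2\Big)\ge c\max(a_{i\alpha},0)-C'\max(-a_{i\alpha},0).
\]
Summing, and using \eqref{additive} and \eqref{split}, we get
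\[
\int_{\R^n}V^p\,dx\ge\sum_iE_{L_i}+c\eta+c\sum_i\big(\|f_i\|_2^2+\|f_i\|_p^p\big)-o(1)\,\epsilon^2 .
\]
For small $\delta$ the last term is absorbed, by the definition of $\epsilon$. Finally,
\[
\Big\|V-\sum_iW_i\Big\|_{L^p}\le\sum_i\|V_i-W_i\|_{L^p}\le C\sum_i\|f_i\|_p .
\]
This proves \eqref{mainineq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corGGM}]
By definition, $\sum_iN_{L_i}\le C_n^{\rm GGM}\sum_iE_{L_i}$. If $\cN(V)=\sum_iN_{L_i}$, the inequality and its equality case follow from \eqref{mainineq}. Otherwise $\cN(V)\le\sum_iN_{L_i}-1$. By \eqref{additive} we have $\int V^p\,dx=\sum_iE_{L_i}+o(1)$, so the inequality is then strict for small $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corgeom}]
By conformal covariance, the $\Lambda_k(g)$ are the eigenvalues of the problem $Pv=\Lambda\beta v$. Define $V$ by $V^{(z_0)}=\Lambda_{N_L}(g)\beta$, with $z_0=(0,1)$. Then
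\[
\cN(V)\ge N_L\qquad\text{and}\qquad \int_{\R^n} V^p\,dx=\Lambda_{N_L}(g)^p\Vol(\Sn,g).
\]
By \eqref{cont}, $\Lambda_{N_L}(g)\to\la_L$ and $V\to V_L$ in $L^p$ as $\delta\to0$. Theorem \ref{main} with $k=1$ gives the inequality. Equality forces $V=\la_L\omega_z$ for some $z$, so that $g$ has constant curvature. The converse follows from scale invariance.
\end{proof}

\end{document}
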